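\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[plain]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\UCT}{\textsc{$k$-Upper Clique Transversal}}
\newcommand{\DC}{\textsc{Dimension-$k$ Dual Conformality}}
\newcommand{\Clq}[1]{\textsc{$#1$-Clique}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.85\linewidth}{\noindent #1\\[.8ex]
\begin{tabular}{rl}\emph{Input:} & #2\\ \emph{Question:} & #3\end{tabular}}}\end{center}}

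\title{Dual Conformality and Upper Clique Transversals:\\ Tight Reductions to and from Clique Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A hypergraph is dually conformal if its minimal transversals are the maximal cliques of a graph.
Boros, Gurvich, Milani\v{c}, and Uno showed how to test this property in time $\OO(|E||V|^2\Delta^2+|E||V|^k)$ for a hypergraph $(V,E)$ of fixed dimension $k$ and maximum degree $\Delta$.
They also showed how to decide in time $\OO(n^{3k-3})$ whether an $n$-vertex graph has a minimal transversal of its maximal cliques with at least $k$ vertices.
We improve these bounds, for $k\ge4$, to $\OO(|E|\Delta+|V|^{3k/4+1})$ and $\OO(n^{3k/2-2})$.
Both improvements come from reductions to clique detection, and we give matching reductions in the opposite direction.
For $k\ge 4$ and $c\ge 4$, the first problem is solvable in time $\OO(|E|^2+|V|^c)$ if and only if cliques of size $k$ can be detected in time $\OO(n^c)$.
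For $k\ge 72$ and $c\ge k$, the second problem is solvable in time $\OO(n^c)$ if and only if cliques of size $2k-4$ can be detected in time $\OO(n^c)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{transversal} of a hypergraph $\HH=(V,E)$ is a set of vertices that meets every hyperedge.
The inclusion-minimal transversals form the \emph{dual hypergraph} $\HH^d$ (see Berge~\cite{Berge}).
If they are exactly the maximal cliques of some graph, then $\HH$ is \emph{dually conformal}.
This notion was introduced by Boros, Gurvich, Milani\v{c}, and Uno~\cite{BGMU} in connection with \emph{clique transversals} of graphs, the vertex sets that meet every maximal clique.
The largest size of a minimal clique transversal of a graph $G$ is its \emph{upper clique transversal number} $\tau_c^+(G)$.
Milani\v{c} and Uno~\cite{MU} proved that it is {\sf NP}-hard to compute.

The two main results of~\cite{BGMU} are polynomial-time algorithms for every fixed $k$.
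One recognizes dually conformal hypergraphs with hyperedges of size at most $k$ in time $\OO(|E||V|^2\Delta^2+|E||V|^k)$, where $\Delta$ is the maximum degree.
The other decides whether $\tau_c^+(G)\ge k$ for an $n$-vertex graph $G$ in time $\OO(n^{3k-3})$.
We know of no later improvement of either bound.
The closest subsequent work is due to Gollin, Hanaka, K\"ohler, Milani\v{c}, and Uno~\cite{GHKMU}, who proved that the second problem is {\sf W[1]}-hard with parameter $k$.
Their reduction encodes the search for a clique of size $r$ using $k=r(2r^2-r+1)$, so it relates the problem to cliques of size $\Theta(k^{1/3})$.
Graphs whose maximal cliques form a dually conformal hypergraph are studied in~\cite{BGMTU}.
For large minimal transversals of explicitly listed hypergraphs, see Schirneck~\cite{Schirneck} and Mary~\cite{Mary}; that setting differs from ours, since a graph may have exponentially many maximal cliques.

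In this paper we improve both algorithms and identify the problems that limit further progress.
In both cases this is \Clq{\ell}, the problem of deciding whether a graph has a clique with $\ell$ vertices, for a specific value of $\ell$.
Table~\ref{tab:results} gives an overview.

\begin{table}[h!]
\centering
\caption{Running times for fixed $k\ge4$, and the sizes of the corresponding cliques.}\label{tab:results}
\medskip
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & dual conformality in dimension $k$ & is $\tau_c^+(G)\ge k$?\\ \hline
time in~\cite{BGMU} & $\OO(|E||V|^2\Delta^2+|E||V|^k)$ & $\OO(n^{3k-3})$\\ \hline
time in this paper & $\OO(|E|\Delta+|V|^{3k/4+1})$ & $\OO(n^{3k/2-2})$\\ \hline
reduces to \Clq{\ell} for & $\ell=k$ & $\ell=2k-4$\\ \hline
\Clq{\ell} reduces to it for & $\ell=k$ & $\ell=2k-4$ if $k\ge72$\\
 & & $\ell=2k-6$ if $k\ge 6$
\end{tabular}
\end{table}

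Our first main result (Theorems~\ref{thm:dc-upper} and~\ref{thm:dc-lower}) is that testing dual conformality in dimension $k$ is equivalent to \Clq{k}, apart from a quadratic amount of work.
It follows that the problem is {\sf co-W[1]}-complete when parameterized by the dimension.

Our second main result (Theorems~\ref{thm:uct-upper} and~\ref{thm:uct-lower}) is that deciding whether $\tau_c^+(G)\ge k$ reduces to \Clq{(2k-4)} in time $\OO(n^k)$, and that \Clq{(2k-4)} reduces back to it in time $\OO(n^2)$ for all $k\ge72$.
The size $2k-4$ has a structural explanation.
If every vertex satisfies a certain local condition and $\tau_c^+(G)\ge k$, then some minimal clique transversal has size between $k$ and $2k-4$.
Using partial cubes, we construct such graphs in which the only size that can occur in this range is $2k-4$.

All four reductions are deterministic and increase the number of vertices by at most a constant factor.
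The running times in the table follow from the clique algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} and the bound $9/4$ on the exponent of matrix multiplication~\cite{OpenAI,Li}; any faster clique algorithm can be substituted.
Since several hypotheses of fine-grained complexity have recently been refuted (see, e.g.,~\cite{AW,Fischer}), we state the hardness results as reductions and assume no such hypothesis.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the terminology and recalls the known results that we need.
Section~\ref{sec:guards} introduces guards, on which both algorithms are based.
Upper clique transversals are treated in Section~\ref{sec:uct} and hypergraphs of bounded dimension in Section~\ref{sec:dc}.
Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

Graphs are finite and simple, and the empty set counts as a clique.
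We write $[\ell]=\{1,\dots,\ell\}$, and abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and $X-v$.
Two vertices of a graph \emph{conflict} if they are distinct and nonadjacent.
Thus a clique is a set without conflicts.
We denote by $\Nb(v)$ the set of vertices that conflict with $v$, and put $\Nb[v]=\Nb(v)+v$.

In a hypergraph $\HH=(V,E)$, all hyperedges are nonempty and every vertex lies in a hyperedge.
The \emph{dimension} of $\HH$ is the largest size of a hyperedge, and $\Delta$ is the largest number of hyperedges containing one vertex.
We call $\HH$ \emph{Sperner} if its hyperedges are pairwise incomparable under inclusion.
A set of vertices is \emph{free} if it contains no hyperedge.
Equivalently, it is disjoint from some minimal transversal.
If $T$ is a minimal transversal and $v\in T$, then some hyperedge $e$ satisfies $e\cap T=\{v\}$.

In the \emph{co-occurrence graph} $G(\HH)$, two distinct vertices are adjacent when they lie in a common hyperedge.
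The hypergraph $\HH$ is \emph{conformal} if every clique of $G(\HH)$ is contained in a hyperedge, and \emph{dually conformal} if $\HH^d$ is conformal.
Vertices that lie in no minimal transversal are disregarded here.
A Sperner hypergraph has no such vertices.

\begin{fact}[see {\cite[Sections 2.4 and 3.1]{BGMU}}]\label{fact:dc}
Let $\HH$ be a dually conformal Sperner hypergraph and let $G=G(\HH^d)$.
Then the minimal transversals of $\HH$ are the maximal cliques of $G$, and the hyperedges of $\HH$ are the minimal clique transversals of $G$.
\end{fact}

We also use the following form of~\cite[Lemma 4.2]{BGMU}.

\begin{lemma}\label{lem:avoid}
A set $Y$ of vertices of a graph is not a clique transversal if and only if there are vertices $s_y\in\Nb(y)$, $y\in Y$, not necessarily distinct, no two of which conflict.
\end{lemma}

\begin{proof}
A maximal clique disjoint from $Y$ meets $\Nb(y)$ for each $y\in Y$.
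Conversely, a maximal clique containing all the vertices $s_y$ is disjoint from $Y$.
\end{proof}

\subsection{The problems}

We study the following two problems from~\cite{BGMU}.

\problem{\DC}{A hypergraph $\HH=(V,E)$ of dimension at most $k$.}{Is $\HH$ dually conformal?}
\problem{\UCT}{A graph $G$ with $n$ vertices.}{Is $\tau_c^+(G)\ge k$?}

The integer $k$ is fixed, and the constants hidden in $\OO(\cdot)$ may depend on it.
Graphs are stored as adjacency matrices.
Throughout, $\omega\in[2,3]$ is any constant such that two Boolean $n\times n$ matrices can be multiplied in time $\OO(n^\omega)$.
By~\cite{OpenAI} (see also~\cite{Li}), every $\omega\in(9/4,3]$ has this property.
Put
\[
\nu(\ell)=\omega\lfloor \ell/3\rfloor+(\ell\bmod 3).
\]

\begin{theorem}[Ne\v{s}et\v{r}il and Poljak~\cite{NP}]\label{thm:NP}
For every fixed $\ell\ge2$, \Clq{\ell} on $n$-vertex graphs is solvable in time $\OO(n^{\nu(\ell)})$.
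\end{theorem}

Substituting $9/4$ for $\omega$ gives a value of at most $3\ell/4+1/2$.
Hence, for each $\ell$, we can choose $\omega$ so that $\nu(\ell)\le 3\ell/4+1$.

In reductions from \Clq{\ell} we assume that the input graph $\Gamma$ comes with a partition of its vertex set into $\ell$ independent sets, called \emph{parts}.
This costs a factor $\ell$ in the number of vertices: take the vertex set $V(\Gamma)\times[\ell]$, and join $(u,i)$ to $(v,j)$ when $i\ne j$ and $uv\in E(\Gamma)$.

\section{Guards}\label{sec:guards}

Let $\mathcal F$ be a family of subsets of $V$ and let $v\in V$.
A set $A\subseteq V-v$ is a \emph{guard} of $v$ with respect to $\mathcal F$ if every $T\in\mathcal F$ satisfies
\[
v\in T\quad\Longleftrightarrow\quad T\cap A=\emptyset .
\]
In a graph, guards are taken with respect to the maximal cliques.
In a hypergraph, they are taken with respect to the minimal transversals.

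The argument for the second part of the next lemma appears, for a different purpose, in~\cite[Section 3.2]{BGMTU}.

\begin{lemma}\label{lem:guard}
Let $v$ be a vertex of a graph $G$.
\begin{enumerate}[(i)]
\item A set $A$ is a guard of $v$ if and only if $A\subseteq\Nb(v)$ and $A+v$ is a clique transversal.
\item The set $\Nb[v]$ contains a minimal clique transversal $e$. Every such $e$ contains $v$, and $e-v$ is a guard of $v$.
\end{enumerate}
In particular, $v$ has a guard of size at most $\tau_c^+(G)-1$.
\end{lemma}

\begin{proof}
All maximal cliques containing $v$ are disjoint from $A$ exactly when $A\subseteq\Nb(v)$.
All maximal cliques disjoint from $A$ contain $v$ exactly when $A+v$ is a clique transversal.
This proves~(i).

A maximal clique that does not contain $v$ meets $\Nb(v)$, so $\Nb[v]$ is a clique transversal.
A maximal clique containing $v$ meets $\Nb[v]$ only in $v$, so every clique transversal within $\Nb[v]$ contains $v$.
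Now (ii) follows from~(i).
\end{proof}

Small guards reduce the number of choices in Lemma~\ref{lem:avoid} to a constant per vertex.

\begin{lemma}\label{lem:local}
Let $G$ be a graph with a guard $A(v)$ for each vertex $v$.
A set $Y$ is not a clique transversal if and only if there are vertices $a_y\in A(y)$, $y\in Y$, no two of which conflict.
\end{lemma}

\begin{proof}
A maximal clique disjoint from $Y$ meets $A(y)$ for each $y\in Y$.
The converse follows from Lemma~\ref{lem:avoid}, since $A(y)\subseteq\Nb(y)$.
\end{proof}

They also limit the gaps between the sizes of minimal clique transversals.

\begin{lemma}\label{lem:gap}
Let $k\ge3$, and let $G=(V,E)$ be a graph in which every vertex has a guard of size at most $k-2$.
If $\tau_c^+(G)\ge k$, then $G$ has a minimal clique transversal $Z$ with $k\le|Z|\le 2k-4$.
\end{lemma}

\begin{proof}
Let $\HH$ consist of the minimal clique transversals of size at most $k-1$, and let $Y$ be a minimal clique transversal of size at least $k$.
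Then $Y$ is free in $\HH$, so some minimal transversal $T$ of $\HH$ is disjoint from $Y$.

For each vertex $v$, the set $\Nb[v]$ contains a hyperedge of $\HH$ by Lemma~\ref{lem:guard}(i).
Thus every vertex outside $T$ conflicts with a vertex of $T$.
If $T$ were a clique, it would therefore be a maximal clique disjoint from $Y$, which is impossible.
Hence $T$ contains two conflicting vertices $u$ and $v$.

Choose hyperedges $e$ and $f$ of $\HH$ with $e\cap T=\{u\}$ and $f\cap T=\{v\}$, and put $X=(e-u)\cup(f-v)$.
A maximal clique disjoint from $X$ would contain both $u$ and $v$.
So $X$ is a clique transversal, and $|X|\le 2k-4$.
Since $X$ is disjoint from $T$, it contains no hyperedge of $\HH$.
Any minimal clique transversal $Z\subseteq X$ is as required.
\end{proof}

\section{The upper clique transversal number and clique detection}\label{sec:uct}

We first give the algorithm for \UCT{} and then the reduction in the opposite direction.

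\subsection{A faster algorithm}

\begin{theorem}\label{thm:uct-upper}
For every $k\ge4$, \UCT{} on an $n$-vertex graph can be reduced in time $\OO(n^{k-3+\omega})$ to one instance of \Clq{(2k-4)} with $\OO(n)$ vertices.
Consequently, it is solvable in time $\OO(n^{\nu(2k-4)})$, and in particular in time $\OO(n^{3k/2-2})$.
\end{theorem}

The first step is to find the guards.
We test all small sets simultaneously, processing one coordinate at a time as in Yates's algorithm~\cite{Yates}.

\begin{lemma}\label{lem:find-guards}
Let $k\ge3$.
Given an $n$-vertex graph, one can find in time $\OO(n^{k-3+\omega})$ a guard of size at most $k-2$ for every vertex that has one.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set and let $r=k-1$.
We define Boolean tables $B_0,\dots,B_r$ indexed by $V^r$.
Let $B_0(s_1,\dots,s_r)=1$ if and only if no two of the vertices $s_i$ conflict.
For $i\in[r]$, let
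\[
B_i(y_1,\dots,y_i,s_{i+1},\dots,s_r)=\bigvee_{s\in\Nb(y_i)}B_{i-1}(y_1,\dots,y_{i-1},s,s_{i+1},\dots,s_r).
\]
Each step is a Boolean product of an $n\times n$ matrix and an $n\times n^{r-1}$ matrix, and takes time $\OO(n^{r-2+\omega})$.
By Lemma~\ref{lem:avoid}, we have $B_r(y_1,\dots,y_r)=0$ exactly when $\{y_1,\dots,y_r\}$ is a clique transversal.
For each such tuple with all entries in $\Nb[y_1]$, record $\{y_1,\dots,y_r\}-y_1$ as a guard of $y_1$.
Since entries may repeat, Lemma~\ref{lem:guard}(i) shows that this finds all guards of size at most $k-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uct-upper}]
Let $G=(V,E)$ be the input graph, and apply Lemma~\ref{lem:find-guards}.
If some vertex has no guard of size at most $k-2$, then $\tau_c^+(G)\ge k$ by Lemma~\ref{lem:guard}, and we output a fixed yes-instance.
Otherwise, fix such a guard $A(v)$ for each $v\in V$, together with an ordering of its elements.
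By Lemma~\ref{lem:gap}, it remains to decide whether $G$ has a minimal clique transversal of some size $\ell\in\{k,\dots,2k-4\}$.

For distinct $y,y'\in V$, let $M(y,y')$ be the binary $|A(y)|\times|A(y')|$ matrix whose entry $(a,b)$ is $1$ when the $a$th element of $A(y)$ conflicts with the $b$th element of $A(y')$.
The two dimensions are regarded as part of the matrix, even if one of them is zero.

An \emph{$\ell$-pattern} consists of integers $d_1,\dots,d_\ell\in\{0,\dots,k-2\}$ and binary $d_i\times d_j$ matrices $M_{ij}$ for $1\le i<j\le \ell$.
Call a set $J\subseteq[\ell]$ \emph{solvable} if there are indices $a_i\in[d_i]$, $i\in J$, with $M_{ij}(a_i,a_j)=0$ for all $i<j$ in $J$.
Call the pattern \emph{critical} if $[\ell]$ is not solvable but all its proper subsets are.
Distinct vertices $y_1,\dots,y_\ell$ define the pattern $M_{ij}=M(y_i,y_j)$.
By Lemma~\ref{lem:local}, they form a minimal clique transversal if and only if this pattern is critical.

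For each critical $\ell$-pattern, form a graph on $V\times[\ell]$ by joining $(y,i)$ to $(y',j)$ whenever $i<j$, $y\ne y'$, and $M(y,y')=M_{ij}$.
Its cliques of size $\ell$ correspond to the tuples with the given pattern.
Add $2k-4-\ell$ universal vertices to this graph.
Let $\Gamma$ be the disjoint union of the resulting graphs, over all $\ell\in\{k,\dots,2k-4\}$ and all critical $\ell$-patterns.
Then $\tau_c^+(G)\ge k$ if and only if $\Gamma$ has a clique of size $2k-4$.
The number of patterns depends only on $k$, so $\Gamma$ has $\OO(n)$ vertices and is built in time $\OO(n^2)$.

Finally, $\nu(4)=\omega+1$ and $\nu(\ell+2)\ge\nu(\ell)+1$ for all $\ell$.
Hence $k-3+\omega\le\nu(2k-4)$, and the running times follow from Theorem~\ref{thm:NP}.
\end{proof}

\begin{remark}
For $k=3$ the range of sizes in Lemma~\ref{lem:gap} is empty.
Thus $\tau_c^+(G)\le2$ if and only if every vertex has a guard of size at most one, which can be tested in time $\OO(n^\omega)$.
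The bound in~\cite{BGMU} for this case is $\OO(n^6)$.
\end{remark}

\subsection{A matching reduction from clique detection}

\begin{theorem}\label{thm:uct-lower}
For every $k\ge72$, \Clq{(2k-4)} on an $n$-vertex graph can be reduced in time $\OO(n^2)$ to one instance of \UCT{} with $\OO(n)$ vertices.
\end{theorem}

Together with Theorem~\ref{thm:uct-upper}, this gives the following equivalence.

\begin{corollary}\label{cor:uct}
Let $k\ge72$ and $c\ge k-3+\omega$.
Then \UCT{} is solvable in time $\OO(n^c)$ if and only if \Clq{(2k-4)} is.
\end{corollary}

The proof of Theorem~\ref{thm:uct-lower} has three steps.
We associate a covering of the Boolean cube with every antipodal partial cube, turn this covering into a graph, and then choose the partial cube.

\subsubsection*{Covering the cube}

For $x\in\{0,1\}^t$, let $x^i$ be obtained from $x$ by flipping coordinate $i$, and let $\bar x$ be obtained by flipping all coordinates.
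A \emph{subcube} is a subset of $\{0,1\}^t$ defined by fixing the values of some coordinates.
A nonempty set $\Omega\subseteq\{0,1\}^t$ is an \emph{antipodal partial cube} if
\begin{enumerate}[(P1)]
\item $\bar w\in\Omega$ for all $w\in\Omega$, and
\item for all distinct $w,w'\in\Omega$ there is a coordinate $i$ with $w_i\ne w_i'$ and $w^i\in\Omega$.
\end{enumerate}
Condition (P2) says that $\Omega$ induces an isometric subgraph of the hypercube; see~\cite{KM} for background.
We write $|\Omega|=2m$.
By (P1), a subcube with one fixed coordinate contains exactly $m$ points of $\Omega$.
For $w\in\Omega$, put
\[
I(w)=\{i\in[t]: w^i\in\Omega\}\quad\text{and}\quad Q_w=\{x\in\{0,1\}^t: x_i=w_i\text{ for all }i\in I(w)\}.
\]

\begin{lemma}\label{lem:cover}
Let $\Omega$ be an antipodal partial cube.
Then $Q_w\cap\Omega=\{w\}$ for each $w\in\Omega$.
Moreover, every subcube $R$ that meets $\Omega$ is covered by the sets $Q_w$ with $w\in R\cap\Omega$.
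\end{lemma}

\begin{proof}
The first assertion restates (P2).
For the second, let $x\in R$, and choose $w\in R\cap\Omega$ at minimum Hamming distance from $x$.
Suppose that $x_i\ne w_i$ for some $i\in I(w)$.
Then coordinate $i$ is not fixed in $R$, so $w^i$ lies in $R\cap\Omega$ and is closer to $x$.
This contradiction shows that $x\in Q_w$.
\end{proof}

\subsubsection*{The construction}

Let $\Omega\subseteq\{0,1\}^t$ be an antipodal partial cube with $2m$ points.
Let $\Gamma$ be a graph with $2m$ parts, indexed by $\Omega$.
For a vertex $\alpha$ of $\Gamma$, let $w(\alpha)\in\Omega$ be the index of its part.
The graph $G=G(\Omega,\Gamma)$ has the following vertices, some of which carry a \emph{label} from $[t]\times\{0,1\}$:
\begin{itemize}
\item a vertex $p_{i,b}$ with label $(i,b)$, for each $i\in[t]$ and $b\in\{0,1\}$;
\item an unlabeled vertex $y_\alpha$, for each $\alpha\in V(\Gamma)$;
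\item a vertex $z_{\alpha,i}$ with label $(i,1-w(\alpha)_i)$, for each $\alpha\in V(\Gamma)$ and $i\in I(w(\alpha))$.
\end{itemize}
All pairs of distinct vertices are adjacent, except for the following conflicts:
\begin{itemize}
\item every vertex labeled $(i,0)$ conflicts with every vertex labeled $(i,1)$;
\item $y_\alpha$ conflicts with each $z_{\alpha,i}$;
\item $z_{\alpha,i}$ conflicts with $z_{\beta,j}$ whenever $\alpha$ and $\beta$ are distinct and nonadjacent in $\Gamma$.
\end{itemize}
For fixed $\Omega$ and an $n$-vertex graph $\Gamma$, the graph $G$ has $\OO(n)$ vertices and can be built in time $\OO(n^2)$.

For $Y\subseteq V(G)$, let $W(Y)=\{\alpha: y_\alpha\in Y\}$.
A labeled vertex of $Y$ is \emph{active} if it is of the form $p_{i,b}$, or of the form $z_{\alpha,i}$ with $\alpha\in W(Y)$.
Let $R(Y)$ be the set of all $x\in\{0,1\}^t$ such that $x_i\neq b$ for each label $(i,b)$ of an active vertex of $Y$.
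This set is either empty or a subcube.

\begin{lemma}\label{lem:criterion}
A set $Y\subseteq V(G)$ is a clique transversal of $G$ if and only if $W(Y)$ is not a clique of $\Gamma$ or
\[
R(Y)\subseteq\bigcup_{\alpha\in W(Y)}Q_{w(\alpha)} .
\]
\end{lemma}

\begin{proof}
Call a pair $(x,K)$ \emph{admissible} if $x\in\{0,1\}^t$, the set $K$ is a clique of $\Gamma$, and $x\notin Q_{w(\alpha)}$ for all $\alpha\in K$.
For such a pair, put
\[
C(x,K)=\{p_{i,x_i}:i\in[t]\}\cup\{y_\alpha:\alpha\notin K\}\cup\{z_{\alpha,i}:\alpha\in K,\ i\in I(w(\alpha)),\ x_i\ne w(\alpha)_i\}.
\]
We claim that these sets are the maximal cliques of $G$.

The set $C(x,K)$ contains none of the listed conflicts, so it is a clique.
To see that it is maximal, consider a vertex outside it.
If its label is $(i,1-x_i)$, it conflicts with $p_{i,x_i}$.
Any other labeled vertex outside $C(x,K)$ is some $z_{\alpha,i}$ with $\alpha\notin K$, and conflicts with $y_\alpha$.
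Finally, a vertex $y_\alpha$ with $\alpha\in K$ conflicts with some $z_{\alpha,i}\in C(x,K)$, because $x\notin Q_{w(\alpha)}$.

Conversely, let $C$ be any clique of $G$.
There is a point $x$ with $x_i=b$ for every label $(i,b)$ occurring in $C$.
Let $K$ be the set of all $\alpha$ such that $C$ contains some $z_{\alpha,i}$.
Then $(x,K)$ is admissible and $C\subseteq C(x,K)$.
This proves the claim.

If $C(x,K)$ is disjoint from $Y$, then $W(Y)\subseteq K$ and $x\in R(Y)$.
So $W(Y)$ is a clique and $x$ violates the displayed inclusion.
Conversely, if $W(Y)$ is a clique and $x$ violates the inclusion, then $(x,W(Y))$ is admissible and $C(x,W(Y))$ is disjoint from $Y$.
\end{proof}

For a clique $K$ of $\Gamma$ of size $2m$, let $Y_K=\{y_\alpha:\alpha\in K\}$.
Such a clique has one vertex in each part.
By Lemma~\ref{lem:cover}, the sets $Q_w$, $w\in\Omega$, cover $\{0,1\}^t$, and none of them can be omitted.
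Lemma~\ref{lem:criterion} therefore gives the following.

\begin{corollary}\label{cor:YK}
For every clique $K$ of $\Gamma$ of size $2m$, the set $Y_K$ is a minimal clique transversal of $G$.
\end{corollary}

Next we bound the sizes of the other minimal clique transversals.

\begin{lemma}\label{lem:sizes}
Let $Y$ be a minimal clique transversal of $G$ with $|Y|\ge5$, and let $j$ be the number of its labeled vertices.
Put $W=W(Y)$ and $R=R(Y)$.
Then $W$ is a clique of $\Gamma$, all labeled vertices of $Y$ are active, and $R$ is a subcube with exactly $j$ fixed coordinates.
Furthermore:
\begin{enumerate}[(i)]
\item $|Y|\le 2^{t-j}+2j$.
\item If $R$ meets $\Omega$, then $R\cap\Omega\subseteq w(W)$, and for each $\alpha\in W$ with $w(\alpha)\notin R$ some $z_{\alpha,i}$ belongs to $Y$.
In this case $|Y|\le|R\cap\Omega|+2j$.
\item If $j=0$, then $|W|=2m$ and $Y=Y_W$. If $j=1$, then $|Y|=m+1$.
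\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:criterion} throughout.
If $\alpha,\beta\in W$ were distinct and nonadjacent, then $\{y_\alpha,y_\beta\}$ would be a clique transversal.
So $W$ is a clique, and in particular $w$ is injective on $W$.
Two active vertices with labels $(i,0)$ and $(i,1)$, together with the at most two vertices $y_\alpha$ that make them active, would form a clique transversal of size at most four.
So $R$ is nonempty.
An inactive labeled vertex, or one of two active vertices with equal labels, could be deleted from $Y$ without changing $W$ or $R$.
Hence the $j$ labeled vertices are active and fix $j$ distinct coordinates.

Let $W_0\subseteq W$ be any set such that the subcubes $Q_{w(\alpha)}$, $\alpha\in W_0$, cover $R$.
For each $\alpha\in W\setminus W_0$, some $z_{\alpha,i}$ lies in $Y$, since otherwise $y_\alpha$ could be deleted.
Thus $|W\setminus W_0|\le j$, and $|Y|\le|W_0|+2j$.
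An inclusion-minimal choice of $W_0$ has at most $|R|=2^{t-j}$ elements, which proves~(i).

Suppose that $R$ meets $\Omega$.
By Lemma~\ref{lem:cover}, a point $u\in R\cap\Omega$ can be covered only by $Q_u$, so $R\cap\Omega\subseteq w(W)$.
By the same lemma we may take $W_0=\{\alpha\in W:w(\alpha)\in R\}$.
This proves~(ii).

If $j=0$, then $R$ is the whole cube and (ii) gives $w(W)=\Omega$.
Let $j=1$, so that $|R\cap\Omega|=m$.
If some $\alpha\in W$ had $w(\alpha)\notin R$, then by (ii) the labeled vertex of $Y$ would be some $z_{\alpha,i}$.
But then $R=\{x:x_i=w(\alpha)_i\}$, which contains $w(\alpha)$.
Hence $w(W)=R\cap\Omega$ and $|Y|=m+1$.
\end{proof}

\subsubsection*{Choosing the partial cube}

To control the case $j\ge2$, we need antipodal partial cubes of prescribed size that fill most of the cube.
We obtain them by interpolating between the whole cube and the product of a smaller cube with a middle levels graph, a standard example of a partial cube.

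\begin{lemma}\label{lem:dense}
Let $m\ge70$, and define $t$ by $2^{t-2}<m\le2^{t-1}$.
There is an antipodal partial cube $\Omega_m\subseteq\{0,1\}^t$ with $2m$ points such that every subcube with two fixed coordinates contains at least three of its points.
\end{lemma}

\begin{proof}
Note that $t\ge8$.
Let $s=3$ if $t=8$ and $s=4$ otherwise, and put $d=2s+1\le t$.
Write $\|x\|$ for the number of ones among the first $d$ coordinates of $x$.
Order $\{0,1\}^t$ coordinatewise.
The set $L=\{x:\|x\|\le s-1\}$ is a down-set with
\[
|L|=2^{t-1}-\binom ds2^{t-d}.
\]
The subtracted term equals $70$ if $t=8$, and equals $126\cdot2^{t-9}<2^{t-2}$ otherwise.
In both cases it is at most $m$.
By repeatedly deleting maximal elements of $L$, we obtain a down-set $D\subseteq L$ with $|D|=2^{t-1}-m$.
Then $\overline D=\{\bar x:x\in D\}$ is an up-set, and its points satisfy $\|x\|\ge s+2$.
Let
\[
\Omega_m=\{0,1\}^t\setminus(D\cup\overline D).
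\]
This set has $2m$ points, satisfies (P1), and contains every $x$ with $\|x\|\in\{s,s+1\}$.

To verify (P2), let $w,w'\in\Omega_m$ be distinct.
If they are comparable, then every point between them lies in $\Omega_m$, so any coordinate in which they differ will do.
Suppose that they are incomparable.
After flipping all coordinates of both points if necessary, we have $\|w\|\le s$.
Choose $i$ with $w_i=0$ and $w'_i=1$.
Then $w^i\notin D$ because $w^i\ge w$, and $w^i\notin\overline D$ because $\|w^i\|\le s+1$.

Finally, fix two coordinates.
Among the first $d$ coordinates, at least $2s-1\ge5$ remain unfixed, and some number $b\le2$ are fixed to $1$.
Since $1\le s-b<2s-1$, there are at least five ways to choose $s-b$ of these unfixed coordinates.
Setting the chosen ones to $1$ and the others to $0$ gives distinct points of the subcube with $\|x\|=s$.
\end{proof}

\begin{lemma}\label{lem:large}
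Let $m\ge70$.
The minimal clique transversals of $G(\Omega_m,\Gamma)$ with more than $m+1$ vertices are exactly the sets $Y_K$, where $K$ is a clique of $\Gamma$ of size $2m$.
\end{lemma}

\begin{proof}
Let $Y$, $R$, and $j$ be as in Lemma~\ref{lem:sizes}.
By Corollary~\ref{cor:YK} and Lemma~\ref{lem:sizes}(iii), it suffices to show that $|Y|\le m+1$ whenever $j\ge2$.

Suppose that $j=2$.
Releasing one of the two fixed coordinates of $R$ gives a subcube with $m$ points of $\Omega_m$.
By Lemma~\ref{lem:dense}, at least three of them lie in $R$ and at least three lie outside $R$.
Lemma~\ref{lem:sizes}(ii) gives $|Y|\le(m-3)+4=m+1$.

If $j\ge3$, then Lemma~\ref{lem:sizes}(i) and $t\ge8$ give $|Y|\le 2^{t-3}+2t\le2^{t-2}<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uct-lower}]
Let $m=k-2\ge70$, and let $\Gamma$ be a graph with $2m=2k-4$ parts.
By Lemma~\ref{lem:large}, we have $\tau_c^+(G(\Omega_m,\Gamma))\ge m+2=k$ if and only if $\Gamma$ has a clique of size $2k-4$.
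\end{proof}

\begin{remark}
Taking $\Gamma=K_{2k-4}$ shows that Lemma~\ref{lem:gap} is sharp for every $k\ge72$.
The resulting graph has exactly one minimal clique transversal of size at least $k$, and its size is $2k-4$.
This transversal lies in no set $\Nb[v]$, so all vertices have guards of size at most $k-2$.
\end{remark}

\subsection{Small values of \texorpdfstring{$k$}{k}}

Replacing $\Omega_m$ by an even cycle loses two in the size of the clique, but works for all $k\ge 6$.

\begin{proposition}\label{prop:cycle}
For every $k\ge6$, \Clq{(2k-6)} on an $n$-vertex graph can be reduced in time $\OO(n^2)$ to one instance of \UCT{} with $\OO(n)$ vertices.
\end{proposition}

\begin{proof}
Let $m=t=k-3\ge3$, and let $\Omega$ consist of the $2m$ vectors $1^i0^{m-i}$ and $0^i1^{m-i}$, $i\in[m]$.
They form an isometric cycle of the hypercube, and $\Omega$ is an antipodal partial cube with $|I(w)|=2$ for all $w\in\Omega$.
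Every subcube with two fixed coordinates meets $\Omega$, and hence contains at most $m-1$ of its points.

Let $G=G(\Omega,\Gamma)$.
If $\Gamma$ has a clique of size $2m$, then $\tau_c^+(G)\ge2m\ge k$ by Corollary~\ref{cor:YK}.
Suppose that it has none, and let $Y$, $W$, $R$, and $j$ be as in Lemma~\ref{lem:sizes}.
We show that $|Y|\le m+2=k-1$.
By part (iii) of that lemma, we may assume that $j\ge2$.

The conditions $x\notin Q_{w(\alpha)}$, $\alpha\in W$, form a 2-CNF formula with no solution in $R$.
By the minimality of $Y$, for each fixed coordinate of $R$ there is a solution that agrees with $R$ in all the other fixed coordinates.
The solutions of a 2-CNF formula are closed under taking the coordinatewise majority of three points.
If $j\ge3$, this yields a solution in $R$, a contradiction.
Thus $j=2$.

If $|R\cap\Omega|\le m-2$, then $|Y|\le m+2$ by Lemma~\ref{lem:sizes}(ii).
Let $|R\cap\Omega|=m-1$, and suppose that $w(\alpha)\notin R$ for some $\alpha\in W$.
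Then some $z_{\alpha,i}$ lies in $Y$.
The subcube $R'=\{x:x_i=w(\alpha)_i\}$ contains $R$ and $w(\alpha)$, so all $m$ points of $R'\cap\Omega$ lie in $w(W)$.
By Lemmas~\ref{lem:cover} and~\ref{lem:criterion}, the other labeled vertex can be deleted from $Y$, a contradiction.
Hence $|W|=m-1$ and $|Y|=m+1$.
\end{proof}

\section{Dual conformality in bounded dimension and clique detection}\label{sec:dc}

We now turn to \DC.
Here the candidates for guards are listed in the input, and the reduction to clique detection takes only quadratic time.

\subsection{A faster algorithm}

\begin{theorem}\label{thm:dc-upper}
Let $k\ge2$.
Given a hypergraph $\HH=(V,E)$ with dimension at most $k$ and maximum degree $\Delta$, one can construct in time $\OO(|E|(\Delta+|V|))$ a graph with $\OO(|V|)$ vertices that has a clique of size $k$ if and only if $\HH$ is not dually conformal.
Consequently, \DC{} is solvable in time $\OO(|E|(\Delta+|V|)+|V|^{\nu(k)})$.
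\end{theorem}

If $\Delta<|V|$, then $|E||V|\le\Delta|V|^2\le|V|^3$.
So for $k\ge4$ the theorem gives the bound $\OO(|E|\Delta+|V|^{3k/4+1})$ of Table~\ref{tab:results}.

We begin with some preprocessing.
Store the sorted hyperedges in a trie, with an array of length $|V|$ at each node.
This takes time $\OO(|E||V|)$.
Afterwards, we can test in constant time whether a set of at most $2k$ vertices is free, by looking up all its subsets.
In the same way we discard the hyperedges that properly contain another one.
We then discard the vertices that are left in no hyperedge, and list the hyperedges containing each remaining vertex.
The minimal transversals do not change, so in the rest of this subsection $\HH$ is Sperner.

\begin{lemma}\label{lem:hyper-guards}
In time $\OO(|E|\Delta)$, one can either determine that $\HH$ is not dually conformal or find, for each $v\in V$, a guard $A(v)$ such that $A(v)+v\in E$.
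\end{lemma}

\begin{proof}
If $\HH$ is dually conformal, such guards exist by Fact~\ref{fact:dc} and Lemma~\ref{lem:guard}(ii).
It therefore suffices to find them whenever they exist.

For $v\in e\in E$, let $\TT(v,e)$ be the set of minimal transversals disjoint from $e-v$.
The union of these sets, over all $e$ containing $v$, is the set of minimal transversals containing $v$.
Thus $e-v$ is a guard of $v$ if and only if $\TT(v,f)\subseteq\TT(v,e)$ for every hyperedge $f$ containing $v$.

This inclusion fails exactly when some member of $\TT(v,f)$ contains a vertex $a\in e-v$.
That is the case exactly when $\TT(v,f)\cap\TT(a,g)\ne\emptyset$ for some $a\in e-v$ and some hyperedge $g$ containing $a$.
The last intersection is nonempty if and only if $(f-v)\cup(g-a)$ is free; compare the subtransversal criterion of Boros, Gurvich, and Hammer~\cite{BGH}.
So one inclusion can be tested in time $\OO(\Delta)$.

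For each $v$, scan the hyperedges containing $v$, keeping a current hyperedge $e$ that is initially the first one.
Replace $e$ by the scanned hyperedge $f$ whenever $\TT(v,e)\subseteq\TT(v,f)$.
Once a hyperedge that gives a guard has been scanned, the current hyperedge gives a guard from then on.
A second scan checks whether the final hyperedge does so.
The degrees sum to at most $k|E|$, so the total time is $\OO(|E|\Delta)$.
\end{proof}

Suppose that the guards $A(v)$ have been found.
Let $G=G(\HH^d)$; cliques and conflicts below refer to this graph.
By the definition of a guard, for every $S\subseteq V$,
\begin{equation}\label{eq:sub}
S\text{ is contained in a minimal transversal}\quad\Longleftrightarrow\quad\bigcup_{s\in S}A(s)\text{ is free.}
\end{equation}
In particular, $G$ can be computed in time $\OO(|V|^2)$.
Note also that each vertex of $A(v)$ conflicts with $v$.

\begin{lemma}\label{lem:obstruction}
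The hypergraph $\HH$ is not dually conformal if and only if at least one of the following holds.
\begin{enumerate}[(a)]
\item There are a hyperedge $e$ and vertices $a_v\in A(v)$, $v\in e$, no two of which conflict.
\item There are a clique $S$, a vertex $s\in S$, and a vertex $v\in A(s)$ such that every vertex of $A(v)$ conflicts with a vertex of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we have a clique and a hyperedge such that each vertex of the hyperedge conflicts with a vertex of the clique.
In case (a) these are $\{a_v:v\in e\}$ and $e$.
In case (b) they are $S$ and $A(v)+v$.
A minimal transversal is a clique of $G$, so one containing the given clique would miss the hyperedge.
Hence no such transversal exists, and $\HH^d$ is not conformal.

Conversely, suppose that $\HH^d$ is not conformal.
Then some maximal clique $C$ of $G$ is contained in no minimal transversal.
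By~\eqref{eq:sub}, there is a hyperedge $e\subseteq\bigcup_{s\in C}A(s)$.
If $C$ meets $A(v)$ for every $v\in e$, then (a) holds.
Otherwise, choose $v\in e$ with $C\cap A(v)=\emptyset$, and $s\in C$ with $v\in A(s)$.
As $C$ is maximal, every vertex of $A(v)$ conflicts with a vertex of $C$.
So (b) holds with $S=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc-upper}]
Apply Lemma~\ref{lem:hyper-guards}, compute $G$, and test condition (a) of Lemma~\ref{lem:obstruction}.
The last step examines at most $(k-1)^k$ choices per hyperedge.
If any of these steps shows that $\HH$ is not dually conformal, output $K_k$.
It remains to express condition~(b).

Let $P_0=\{(s,v):s\in V,\ v\in A(s)\}$.
For $(s,v)\in P_0$, the set $A(v)$ is nonempty, as otherwise the hyperedge $\{v\}$ would be properly contained in the hyperedge $A(s)+s$.
List all elements of $A(v)$ as $a_1(v),\dots,a_{k-1}(v)$, with repetitions if necessary.
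Let $P_1,\dots,P_{k-1}$ be disjoint copies of $V$, and define a graph with parts $P_0,\dots,P_{k-1}$ as follows.
\begin{itemize}
\item Join $(s,v)\in P_0$ to $u\in P_i$, where $i\ge1$, if $u$ conflicts with $a_i(v)$ and does not conflict with $s$.
\item Join $u\in P_i$ to $u'\in P_j$, where $1\le i<j$, if $u$ and $u'$ do not conflict.
\end{itemize}
Recall that a vertex does not conflict with itself.
Hence this graph has a clique of size $k$ if and only if (b) holds.
It has at most $2(k-1)|V|$ vertices, and it is built in time $\OO(|V|^2)$, which is $\OO(|E||V|)$ since $|V|\le k|E|$.
The last assertion follows from Theorem~\ref{thm:NP}.
\end{proof}

\subsection{A matching reduction from clique detection}

\begin{theorem}\label{thm:dc-lower}
Let $k\ge4$.
Given an $n$-vertex graph $\Gamma$, one can construct in time $\OO(n^2)$ a hypergraph of dimension $k$, with $\OO(n)$ vertices and $\OO(n^2)$ hyperedges, that is dually conformal if and only if $\Gamma$ has no clique of size $k$.
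\end{theorem}

\begin{proof}
Let $U_1,\dots,U_k$ be the parts of $\Gamma$.
The hypergraph $\HH$ has vertices $c_1,\dots,c_k$, and three vertices $p_\alpha,q_\alpha,y_\alpha$ for each $\alpha\in V(\Gamma)$.
Its hyperedges are
\begin{enumerate}[(1)]
\item $\{c_1,\dots,c_k\}$;
\item $\{p_\alpha,y_\alpha\}$ and $\{q_\alpha,y_\alpha,c_i\}$, for all $i\in[k]$ and $\alpha\in U_i$;
\item $\{y_\alpha,y_\beta\}$, for all distinct nonadjacent $\alpha$ and $\beta$;
\item $\{q_\alpha,y_\alpha,q_\beta,y_\beta\}$, for all adjacent $\alpha$ and $\beta$.
\end{enumerate}
For $i\in[k]$ and a clique $K$ of $\Gamma$, put
\[
T(i,K)=\{c_i\}\cup\{p_\alpha:\alpha\in K\}\cup\{q_\alpha:\alpha\in K\setminus U_i\}\cup\{y_\alpha:\alpha\notin K\}.
\]
We claim that these sets are the minimal transversals of $\HH$.

Each $T(i,K)$ meets the hyperedges of types (1)--(3).
It meets those of type (4) because $K$ has at most one vertex in $U_i$.
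Conversely, let $X$ be a transversal, and let $K=\{\alpha:y_\alpha\notin X\}$.
By (3), $K$ is a clique, and by (2), we have $p_\alpha\in X$ for all $\alpha\in K$.
By (4), at most one $\alpha\in K$ has $q_\alpha\notin X$.
If there is one, let $U_i$ be its part; then $c_i\in X$ by (2).
Otherwise, use (1) to choose any $c_i\in X$.
In both cases $T(i,K)\subseteq X$.
Finally, $T(i,K)\subseteq T(i',K')$ forces $i=i'$, $K\subseteq K'$, and $K'\subseteq K$.
This proves the claim.

Suppose that $\Gamma$ has a clique $K$ of size $k$.
Any two vertices of $\{q_\alpha:\alpha\in K\}$ lie in a common set $T(i,K)$, since $k\ge3$.
No set $T(i,K')$ contains all of them, since $K$ meets $U_i$.
Hence $\HH^d$ is not conformal.

Suppose now that $\Gamma$ has no clique of size $k$, and let $S$ be a clique of $G(\HH^d)$.
Let $K$ be the set of all $\alpha$ with $p_\alpha\in S$ or $q_\alpha\in S$.
Any two vertices of $S$ lie in a common minimal transversal.
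By the claim, it follows that $K$ is a clique of $\Gamma$, that $y_\alpha\notin S$ for $\alpha\in K$, and that $S$ contains at most one of $c_1,\dots,c_k$.
If $c_i\in S$, then it also follows that $q_\alpha\notin S$ for $\alpha\in U_i$, so $S\subseteq T(i,K)$.
If $S$ contains no $c_i$, choose $i$ with $K\cap U_i=\emptyset$, which is possible since $|K|<k$.
Again $S\subseteq T(i,K)$.
Hence $\HH^d$ is conformal.
\end{proof}

\begin{corollary}\label{cor:dc}
Let $k\ge4$ and $c\ge4$.
Then \DC{} is solvable in time $\OO(|E|^2+|V|^c)$ if and only if \Clq{k} is solvable in time $\OO(n^c)$.
Moreover, testing dual conformality is {\sf co-W[1]}-complete when parameterized by the dimension.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems~\ref{thm:dc-upper} and~\ref{thm:dc-lower}, since $\Delta+|V|=\OO(|E|)$.
Both constructions are uniform in $k$, and their hidden constants are bounded by a computable function of $k$.
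They are therefore parameterized reductions between the complementary problem and \textsc{Clique}, which is {\sf W[1]}-complete (see~\cite{Cygan}).
\end{proof}

\subsection{Hypergraphs with many hyperedges}

When $\HH$ has many hyperedges, the term $|E|\Delta$ dominates the running time in Theorem~\ref{thm:dc-upper}.
The construction of Section~\ref{sec:uct} shows that such hypergraphs can encode cliques of almost twice the size.

\begin{proposition}\label{prop:many}
Let $k\ge71$.
Given an $n$-vertex graph $\Gamma$, one can construct in time $\OO(n^{k-1})$ a hypergraph of dimension at most $k$, with $\OO(n)$ vertices and $\OO(n^{k-1})$ hyperedges, that is dually conformal if and only if $\Gamma$ has no clique of size $2k-2$.
\end{proposition}

\begin{proof}
Let $m=k-1$ and $G=G(\Omega_m,\Gamma)$.
Let $\HH$ consist of the minimal clique transversals of $G$ with at most $m+1$ vertices.
By Lemma~\ref{lem:sizes}, a hyperedge with at least five vertices contains at most $m$ vertices $y_\alpha$, and once these are chosen there are $\OO(1)$ possibilities for the rest.
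So there are $\OO(n^m)$ candidates for hyperedges, and Lemma~\ref{lem:criterion} tests each of them in constant time.

Each set $\Nb[v]$ in $G$ contains at most one vertex $y_\alpha$.
By Lemmas~\ref{lem:guard} and~\ref{lem:large}, it therefore contains a hyperedge of $\HH$ through $v$.
This hyperedge meets every clique containing $v$ only in $v$.
It follows that every maximal clique of $G$ is a minimal transversal of $\HH$.

If $\Gamma$ has no clique of size $2m$, then $\HH$ contains all minimal clique transversals of $G$, by Lemma~\ref{lem:large}.
Since duality is an involution on Sperner hypergraphs~\cite{Berge}, $\HH^d$ consists of the maximal cliques of $G$ and is conformal.

Now let $K$ be a clique of $\Gamma$ of size $2m$.
The set $Y_K$ is free in $\HH$, so it is disjoint from some minimal transversal $T$.
For $b\in\{0,1\}$, the set $\{p_{1,b}\}\cup\{y_\alpha:\alpha\in K,\ w(\alpha)_1\ne b\}$ is a clique transversal of size $m+1$, by Lemmas~\ref{lem:cover} and~\ref{lem:criterion}.
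Thus $T$ contains both $v=p_{1,0}$ and $p_{1,1}$.

Suppose that $\HH$ is dually conformal.
By Lemma~\ref{lem:hyper-guards}, there is a hyperedge $e$ containing $v$ such that $e-v$ is a guard of $v$ in $\HH$.
Then $e-v$ is disjoint from $T$ and from every maximal clique of $G$ containing $v$.
The latter means that $e\subseteq\Nb[v]$.
The set $\Nb[v]$ contains no vertex $y_\alpha$, so Lemma~\ref{lem:criterion} gives $e=\{p_{1,0},p_{1,1}\}$.
This contradicts $p_{1,1}\in T$.
\end{proof}

For example, an algorithm for \DC{} with running time $\OO(|E||V|^a+|V|^k)$, where $a\ge1$ and $k\ge71$, would solve \Clq{(2k-2)} in time $\OO(n^{k-1+a})$.

\section{Discussion}\label{sec:discussion}

The dependence on $k$ in \DC{} is that of \Clq{k}, up to a term quadratic in the size of the input.
For \UCT{} the corresponding problem is \Clq{(2k-4)}, but the equivalence leaves a larger additive term.
Let $u(k)$ and $\kappa(\ell)$ be the infima of the exponents $c$ for which \UCT{} and \Clq{\ell}, respectively, are solvable in time $\OO(n^c)$.
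We have proved that
\[
\kappa(2k-4)\le u(k)\le\max\{\kappa(2k-4),\,k-3+\omega\}\qquad\text{for all }k\ge72 .
\]
Thus $u(k)=\kappa(2k-4)$, unless cliques of size $\ell=2k-4$ can be detected with an exponent below $\ell/2+\omega-1$.
We have not been able to remove this proviso.
It comes only from the search for guards in Lemma~\ref{lem:find-guards}, which leads to the following question.

\begin{question}
Given a graph with $\tau_c^+(G)<k$, can guards of size at most $k-2$ be found in time $f(k)\,n^{\OO(1)}$, using an oracle for cliques whose size is bounded by a function of $k$?
\end{question}

For $6\le k\le71$, Proposition~\ref{prop:cycle} and Theorem~\ref{thm:uct-upper} leave a difference of two between the clique sizes.
We have not tried to optimize the threshold $72$.

\begin{question}
Does Theorem~\ref{thm:uct-lower} hold for every $k\ge4$?
\end{question}

Finally, a hypergraph of dimension $k$ may have $\Theta(|V|^k)$ hyperedges.
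In terms of $|V|$ alone, Theorem~\ref{thm:dc-upper} gives the bound $\OO(|V|^{2k-1})$, whereas the bound of~\cite{BGMU} becomes $\OO(|V|^{3k})$.
Proposition~\ref{prop:many} suggests a candidate for the exact answer in this regime.

\begin{question}
Can \DC{} be solved in time $|V|^{k+\OO(1)}$ with $\OO(1)$ calls to \Clq{(2k-2)} on graphs with $\OO(|V|)$ vertices, where the constant in the exponent does not depend on $k$?
\end{question}

\end{document}
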